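\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{condi}{Condition}
\renewcommand{\thecondi}{\Roman{condi}}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\tL}{\widetilde{\mathcal L}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[A short proof of the FCB for open dynamics]{A short proof of the
functional correlation bound for random Lasota--Yorke maps with holes}
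\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Open dynamical systems; Functional correlation bound;
Conditional central limit theorem}
\subjclass[2020]{37A50, 37H15, 60F05, 37C30}

\begin{document}

\begin{abstract}
We give a short proof of the exponential functional correlation bound of
Lepp\"anen, Nakajima and Nakano for random Lasota--Yorke maps with holes.
Conditioning on the position at an intermediate time removes the survival
horizon from the problem, and a count of endpoints of cylinders replaces
the Lasota--Yorke inequality. The argument needs fewer hypotheses and gives
a slightly stronger estimate. We also derive the associated conditional
normal approximations, for every admissible initial density.
\end{abstract}
\maketitle

\section{Introduction}

In an open dynamical system, an orbit is discarded when it enters a hole.
Statistics over $N$ steps are computed under a measure conditioned on
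survival up to time $N$. This measure is not invariant and changes with $N$,
so limit theorems require mixing estimates that are uniform in $N$.

A convenient estimate of this kind is the functional correlation bound
(FCB). It says that well separated blocks of observations are almost
independent when tested against separately Lipschitz functions. For closed
systems it has been combined with Stein's method in \cite{LS,LNN25,HL}.
Lepp\"anen, Nakajima and Nakano \cite[Theorem~A]{LNN26} proved an
exponential FCB for the random open interval maps of \cite{AFGV}, whose
deterministic theory is due to Liverani and Maume-Deschamps \cite{LM}. They
deduced conditional normal approximations from it. A spectral approach to
conditional limit theorems, including a Berry--Esseen theorem, is developed
in \cite{AFGNV}.

The proof in \cite{LNN26} is the only one of the open FCB known to us. It
takes a cylinder-wise Lasota--Yorke inequality for open operators, iterates
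it along blocks of time, and then expands several quotients of survival
integrals, with separate cases for small denominators. We replace these
steps by two observations.
\begin{enumerate}
\item Every cylinder has an endpoint that comes from an endpoint of the
one-step partition at some time $j$. The cylinders of length $q$ associated
with a given $j$ have total weight exponentially small in $q-j$. The
required variation bound is therefore a geometric series
(Lemma~\ref{lem:sum}).
\item Given the position at time $n\le N$, the law of the initial point does
not depend on $N$. A one-line identity, in which one divides only by the
equivariant density, compares this law with a fixed measure
(Proposition~\ref{pro:mix}).
\end{enumerate}
The proof of the FCB quotes no outside result.

Several ingredients have precedents for closed systems. Summing variation
norms over cylinders goes back to proofs of the weak Bernoulli property
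\cite{HK,Ry}, and it is used for FCBs in \cite{LS,LNN26}.
Proposition~\ref{pro:mix} is an open version of reverse $\phi$-mixing
(compare \cite{AN}). Conditioning on the future and revealing the variables
one at a time is the method used for concentration inequalities in
\cite{CMS,CG,AR}. Tracing endpoints back to discontinuities is a familiar
device for interval maps. The point here is that the assumed convergence of
the open operators already supplies every estimate on the weights that this
count needs.

Section~\ref{s:setup} fixes the setting and Section~\ref{s:main} states the
results. Section~\ref{s:A} contains the whole proof of the main result,
Theorem~\ref{thm:A}. Section~\ref{s:B} applies it to normal approximation.

\section{Setup and standing assumptions}\label{s:setup}

We work in the setting of \cite{LNN26} and list only the assumptions that
we use.

\subsection{Random open Lasota--Yorke maps}
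Let $\sg$ be an invertible ergodic measure-preserving map of a probability
space $(\Omega,\mathscr F,m)$, and let $I=[0,1]$. Consider maps
$T_\om:I\to I$ such that $T(\om,x)=(\sg\om,T_\om x)$ is measurable. Each
$T_\om$ is strictly monotone and $C^2$ on the elements of a finite
partition $\cP_\om$ of $I$ into intervals. Put
\[
T_\om^n=T_{\sg^{n-1}\om}\circ\dots\circ T_\om,\qquad
\cP_\om^{(n)}=\bigvee_{j=0}^{n-1}T_\om^{-j}\cP_{\sg^j\om},
\]
with $T_\om^0=\mathrm{id}$ and $\cP^{(0)}_\om=\{I\}$. All assumptions are
imposed for $m$-a.e.\ $\om$, with constants independent of $\om$.

\begin{condi}\label{c:exp}
There are $K\ge1$, $1<\kappa_1\le\kappa_2$ and $n_*\ge1$ such that, on
intervals of monotonicity,
\[
|T_\om''|\le K|T_\om'|,\qquad |T_\om'|\le\kappa_2,\qquad
|(T_\om^{n_*})'|\ge\kappa_1^{n_*}.
\]
\end{condi}

The holes $H_\om\subset I$ are the fibres of a measurable set, and each has
finitely many connected components. The set of points surviving up to time
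$n$ is
\[
X_{\om,n}=\{x\in I: T_\om^jx\notin H_{\sg^j\om}\text{ for }0\le j\le n\}.
\]

\subsection{Random open transfer operators}
As in \cite{LNN26}, functions are defined at every point,
$\|u\|_\infty=\sup|u|$, and $\|u\|_\BV=\var(u)+\|u\|_\infty$. For a positive
random variable $\lambda_\om$, define weights and normalized open transfer
operators by
\[
w_\om=\frac{\one_{I\setminus H_\om}}{\lambda_\om|T_\om'|},\qquad
w_\om^n=\prod_{j=0}^{n-1}w_{\sg^j\om}\circ T_\om^j,\qquad
\tL_\om^nu(y)=\sum_{T_\om^nx=y}w_\om^n(x)u(x).
\]
A one-sided derivative is used at the endpoints of $\cP_\om$. We are given
$\lambda_\om$, a random probability measure $\nu_\om$ and a measurable
family $\phi_\om\in\BV(I)$ such that
\begin{equation}\label{eq:conf}
\nu_{\sg\om}(\tL_\om u)=\nu_\om(u)\quad(u\in\BV(I)),\qquad
\tL_\om\phi_\om=\phi_{\sg\om},\qquad \nu_\om(\phi_\om)=1.
\end{equation}
The first identity is an equality of finite measures, so it extends to all
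bounded Borel $u$. A connected component of a set $P\setminus H_\om$, with
$P\in\cP_\om$, is called \emph{good} if it has positive $\nu_\om$-measure.

\begin{condi}\label{c:good}
The number of good intervals is at most a constant $B$.
\end{condi}

Write $Q_{\om,n}u=\tL_\om^nu-\nu_\om(u)\phi_{\sg^n\om}$.

\begin{condi}\label{c:conv}
There are $C_\phi,D\ge1$ and $\kappa\in(0,1)$ such that
$C_\phi^{-1}\le\phi_\om\le C_\phi$ and
\[
\|Q_{\om,n}u\|_\infty\le D\kappa^n\|u\|_\BV\qquad(n\ge0,\ u\in\BV(I)).
\]
\end{condi}

\begin{rem}\label{rem:hyp}
These assumptions follow directly from Conditions~1--4 of \cite{LNN26}.
Those conditions are formulated in terms of the objects in \eqref{eq:conf},
which are constructed in \cite{AFGV}; our $\nu_\om$ is $\nu_{\om,\infty}$ in
\cite{LNN26}. Condition~\ref{c:exp} is part of their Condition~1, and the
holes have finitely many components by their Condition~2. The second item of
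their Condition~3, for $n=1$, gives $\delta>0$ such that every good interval
has measure at least $\delta$. So Condition~\ref{c:good} holds with
$B=1/\delta$. Condition~\ref{c:conv} is their Condition~4, the case $n=0$
being automatic once $D\ge1+C_\phi$.
\end{rem}

\section{Main results}\label{s:main}

Fix a random density $\psi_\om\in\BV(I)$ with $\psi_\om\ge0$,
$\nu_\om(\psi_\om)=1$ and $\om\mapsto\|\psi_\om\|_\BV$ measurable. Let
$\zeta_{\om,N}$ be the probability measure proportional to
$\psi_\om\one_{X_{\om,N}}\,dx$. As in \cite{LNN26}, the latter measure is
assumed to be nonzero. Fix $\alpha\in(0,1]$ and a measurable observable
$f:\Omega\times I\to\mathbb R$ with
\[
L:=2\esssup_{\om}\|f_\om\|_\alpha<\infty,
\]
where $\|\cdot\|_\alpha$ is the sum of the supremum norm and the
$\alpha$-H\"older constant. Suppressing $\om$ and $N$, we write
\[
\bar f_n=f_{\sg^n\om}\circ T_\om^n-\zeta_{\om,N}(f_{\sg^n\om}\circ T_\om^n)
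\in[-L,L],\qquad 0\le n<N.
\]
For $g:[-L,L]^k\to\mathbb R$, let $\Lip(g)$ be the least number that is a
Lipschitz constant for $g$ in each variable separately.

\begin{thmx}\label{thm:A}
Assume Conditions~\ref{c:exp}--\ref{c:conv}, and let
$\max\{\kappa,\kappa_1^{-\alpha}\}<r<1$. There is a constant $C$, depending
only on $r$, $\alpha$ and the constants in these conditions, with the
following property for $m$-a.e.\ $\om$. Take integers
$0\le n_1\le\dots\le n_k<N$ and $0=l_0<l_1<\dots<l_{p+1}=k$ such that $n_j$
is strictly increasing on each block $l_{i-1}<j\le l_i$. Given
$g:[-L,L]^k\to\mathbb R$ with $\Lip(g)<\infty$, set
\[
G(x_1,\dots,x_{p+1})
=g\bigl(\mathbf f_1(x_1),\dots,\mathbf f_{p+1}(x_{p+1})\bigr),
\qquad \mathbf f_i=(\bar f_{n_j})_{l_{i-1}<j\le l_i}.
\]
Then
\[
\left|\int G(x,\dots,x)\,d\zeta_{\om,N}(x)
-\int G\,d\zeta_{\om,N}^{\otimes(p+1)}\right|
\le C\|\psi_\om\|_\BV\,L\Lip(g)\sum_{i=1}^p r^{\,n_{l_i+1}-n_{l_i}}.
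\]
\end{thmx}

By Remark~\ref{rem:hyp}, this contains \cite[Theorem~A]{LNN26}, with
$\mathbf C_\om=C\|\psi_\om\|_\BV$. The bound there has
$\|g\|_\infty+\Lip(g)$ in place of $\Lip(g)$, and its proof gives
$r=\max\{\kappa,\kappa_1^{-\alpha}\}^{1/2}$.

We turn to the application. By \eqref{eq:conf}, the measures
$\eta_{\om,\infty}=\phi_\om\nu_\om$ are the fibres of a $T$-invariant
probability measure $\eta_\infty$. Put
$\hat f_\om=f_\om-\eta_{\om,\infty}(f_\om)$, and call $f$ a
\emph{coboundary} if $\hat f=u-u\circ T$ for some $u\in L^2(\eta_\infty)$.
On the space $(I,\zeta_{\om,N})$, let $\sg_{\om,N}^2$ be the variance of
$\sum_{n<N}\bar f_n$, and define
\[
Y_n=\frac{\bar f_n}{\sg_{\om,N}},\qquad W=\sum_{n<N}Y_n,\qquad
\mathscr W(t)=\sum_{n<N}\one_{\{t\ge\tau_n\}}Y_n\quad(0\le t\le1),
\]
where $\tau_n=\sum_{i<n}\zeta_{\om,N}(Y_iW)$.

We write $d_{\mathcal W}$ and $d_{\mathcal K}$ for the Wasserstein-$1$ and
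Kolmogorov distances. For a twice Fr\'echet differentiable function $h$ on
c\`adl\`ag paths with the supremum norm, Barbour's norm is
\[
\|h\|_{\mathscr M}=\sum_{j=0}^2\sup_v
\frac{\|h^{(j)}(v)\|}{1+\|v\|_\infty^{3-j}}+\Lip(h'').
\]
Fix $C_0>0$. The distance $d_{\mathcal S}$ is the supremum of the
differences of expectations over all $h$ with $\|h\|_{\mathscr M}\le1$ and
$|h''(v)[\one_{[a,1]},\one_{[s,1]}-\one_{[t,1]}]|
\le C_0\|h\|_{\mathscr M}|t-s|^{1/2}$ for all $v,a,s,t$.

\begin{thmx}\label{thm:B}
Assume Conditions~\ref{c:exp}--\ref{c:conv} and that $f$ is not a
coboundary. Then $\sg_{\om,N}^2/N$ converges $m$-a.e.\ to a positive
constant. For each $c>0$ there is a random variable $\mathcal C_\om$ such
that, for $m$-a.e.\ $\om$ and all $N$ with $\sg_{\om,N}\ge c\sqrt N$,
\[
d_{\mathcal W}(W,Z)\le\frac{\mathcal C_\om}{\sqrt N},\qquad
d_{\mathcal K}(W,Z)\le\frac{\mathcal C_\om\log^2(N+1)}{\sqrt N},\qquad
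d_{\mathcal S}(\mathscr W,\mathscr Z)\le\frac{\mathcal C_\om}{\sqrt N},
\]
where $Z$ is standard normal and $\mathscr Z$ is standard Brownian motion.
\end{thmx}

The case $\psi=\phi$ is \cite[Theorem~B]{LNN26}.

\section{Proof of Theorem A}\label{s:A}

We take $\om$ in a $\sg$-invariant set of full measure on which all the
assumptions hold and $\|f_\om\|_\alpha\le L/2$. We write $\psi=\psi_\om$ and
note that $\|\psi\|_\BV\ge\nu_\om(\psi)=1$. The letter $C$ denotes constants
with the dependence allowed in Theorem~\ref{thm:A}.

\subsection{Preliminary lemmas}
Rounding $s$ up to a multiple of $n_*$ in Condition~\ref{c:exp} gives
$|(T_\om^s)'|\ge\kappa_2^{-n_*}\kappa_1^s$ outside a finite set. Hence
\begin{equation}\label{eq:diam}
\operatorname{diam}(T_\om^jP)\le C\kappa_1^{-(q-j)}
\qquad(P\in\cP_\om^{(q)},\ 0\le j\le q).
\end{equation}

\begin{lem}\label{lem:weights}
The measure $\nu_\om$ has no atoms. Moreover, $\tL_\om^n1\le C$ and
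$w_\om^n\le C\kappa^n$ for all $n\ge0$.
\end{lem}

\begin{proof}
Condition~\ref{c:conv} with $u=1$ gives $\tL_\om^n1\le C_\phi+D$. With
$u=\one_{\{x\}}$ it gives
\[
\bigl|w_\om^n(x)\one_{\{T_\om^nx\}}(y)-\nu_\om(\{x\})\phi_{\sg^n\om}(y)\bigr|
\le3D\kappa^n\qquad(y\in I).
\]
Taking $y\ne T_\om^nx$ and letting $n\to\infty$ shows that
$\nu_\om(\{x\})=0$. Now take $y=T_\om^nx$.
\end{proof}

Let $\cZ_\om$ consist of the interiors, in $\mathbb R$, of the good
intervals. Their union has full $\nu_\om$-measure, because there are no
atoms and $\nu_\om(H_\om)=0$ by \eqref{eq:conf}. For $q\ge1$, let $\cC_q$ be
the finite family of nonempty \emph{cylinders}
\[
J=\bigcap_{j=0}^{q-1}T_\om^{-j}Z_j,\qquad Z_j\in\cZ_{\sg^j\om}.
\]
These are disjoint open intervals, each contained in an element of
$\cP_\om^{(q)}$. Their union also has full $\nu_\om$-measure, since
$\nu_\om(T_\om^{-j}A)=\nu_{\sg^j\om}(\one_A\tL_\om^j1)$ vanishes whenever
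$\nu_{\sg^j\om}(A)=0$.

\begin{lem}\label{lem:sum}
For every $q\ge1$,
\[
\sum_{J\in\cC_q}\|\tL_\om^q(\psi\one_J)\|_\BV\le C\|\psi\|_\BV.
\]
\end{lem}

\begin{proof}
On $J\in\cC_q$ the variation of $\log w_\om^q$ is at most
$K\sum_{j<q}\operatorname{diam}(T_\om^jJ)\le C$, by \eqref{eq:diam}. The
function $\tL_\om^q(\psi\one_J)$ equals
$(\psi w_\om^q)\circ(T_\om^q|_J)^{-1}$ on the interval $T_\om^qJ$ and
vanishes elsewhere. So for any point $x_J\in J$,
\[
\|\tL_\om^q(\psi\one_J)\|_\BV
\le\var_J(\psi w_\om^q)+3\sup_J(\psi w_\om^q)
\le C\|\psi\|_\BV\,w_\om^q(x_J).
\]
It remains to choose the points so that $\sum_Jw_\om^q(x_J)\le C$.

For each $J$ there is $j<q$ such that the interval $T_\om^jJ\subset Z_j$
shares an endpoint with $Z_j$. Otherwise $\overline{T_\om^jJ}\subset Z_j$
for all $j<q$. Since $T_{\sg^j\om}$ is continuous on $Z_j$, induction would
give $T_\om^j\overline J\subset\overline{T_\om^jJ}\subset Z_j$ for all
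$j<q$. Thus $\overline J\subset J$, which is impossible for a bounded open
interval.

Let $\ep>0$ be smaller than the lengths of all the intervals $T_\om^jJ$,
with $j<q$ and $J\in\cC_q$. Let $S_j$ consist of the points $a+\ep$ and
$b-\ep$ that lie in $I$, for $(a,b)\in\cZ_{\sg^j\om}$. Then $\#S_j\le2B$,
and every $J$ contains a point $x_J$ with $T_\om^jx_J\in S_j$ for some
$j<q$. These points are distinct, so Lemma~\ref{lem:weights} gives
\begin{align*}
\sum_{J\in\cC_q}w_\om^q(x_J)
&\le\sum_{j<q}\sum_{s\in S_j}\sum_{T_\om^jx=s}
w_\om^j(x)\,w_{\sg^j\om}^{q-j}(s)\\
&=\sum_{j<q}\sum_{s\in S_j}\tL_\om^j1(s)\,w_{\sg^j\om}^{q-j}(s)
\le C\sum_{j<q}\kappa^{q-j}\le C.\qedhere
\end{align*}
\end{proof}

\subsection{Conditioning on the future}
Write $\mu=\zeta_{\om,N}$, and define probability measures
\[
\mu_\infty(u)=\nu_\om(\psi u),\qquad
\mu_{n,y}(u)=\frac{\tL_\om^n(\psi u)(y)}{\tL_\om^n\psi(y)}.
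\]
The second is considered only where $\tL_\om^n\psi(y)>0$, and it is carried
by $T_\om^{-n}\{y\}$. For $0\le n\le N$, the change of variables
$y=T_\om^nx$ shows that $\mu(u)$ is a constant multiple of
$\int_{X_{\sg^n\om,N-n}}\tL_\om^n(\psi u)\,dy$. Consequently
\begin{equation}\label{eq:dis}
\mu=\int\mu_{n,y}\,d\pi_n(y),
\end{equation}
where $\pi_n$ is the probability measure proportional to
$\one_{X_{\sg^n\om,N-n}}\tL_\om^n\psi\,dy$. The horizon $N$ enters only
through $\pi_n$, which we shall never need to estimate.

\begin{pro}\label{pro:mix}
If $1\le q\le n$ and $F$ is constant on each element of $\cP_\om^{(q)}$,
then
\[
|\mu_{n,y}(F)-\mu_\infty(F)|\le C\|\psi\|_\BV\,\kappa^{n-q}\|F\|_\infty.
\]
\end{pro}

\begin{proof}
For $J\in\cC_q$, insert the definition of $Q_{\om,n}$ on both sides of
$\mu_{n,y}(J)\,\tL_\om^n\psi(y)=\tL_\om^n(\psi\one_J)(y)$. This gives
\[
\phi_{\sg^n\om}(y)\bigl(\mu_{n,y}(J)-\mu_\infty(J)\bigr)
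=Q_{\om,n}(\psi\one_J)(y)-\mu_{n,y}(J)\,Q_{\om,n}\psi(y).
\]
By \eqref{eq:conf}, $Q_{\om,n}=Q_{\sg^q\om,n-q}\tL_\om^q$. Hence
Condition~\ref{c:conv} and Lemma~\ref{lem:sum} yield
\[
\Delta:=\sum_{J\in\cC_q}|\mu_{n,y}(J)-\mu_\infty(J)|
\le C_\phi D\,(C\kappa^{n-q}+\kappa^n)\|\psi\|_\BV.
\]
The complement of $\bigcup\cC_q$ is $\mu_\infty$-null, so its
$\mu_{n,y}$-measure is at most $\Delta$. As $F$ is constant on each $J$, we
get $|\mu_{n,y}(F)-\mu_\infty(F)|\le2\Delta\|F\|_\infty$.
\end{proof}

\begin{pro}\label{pro:lip}
Let $F=\Gamma(\bar f_{t_1},\dots,\bar f_{t_l})$, where
$0\le t_1<\dots<t_l<N$ and $\Gamma$ is separately Lipschitz on $[-L,L]^l$.
For $t_l\le n\le N$,
\[
|\mu_{n,y}(F)-\mu_\infty(F)|\le C\|\psi\|_\BV\,L\Lip(\Gamma)\,r^{n-t_l}.
\]
The same bound holds for $|\mu(F)-\mu_\infty(F)|$.
\end{pro}

\begin{proof}
Put $\rho=\kappa_1^{-\alpha}$. For $0\le q\le n$, mark one point in each
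element of $\cP_\om^{(q)}$, and let $c_q(x)$ be the marked point of the
element containing $x$. Define $F_q$ by replacing the argument
$\bar f_{t_i}$ of $\Gamma$ with $\bar f_{t_i}\circ c_q$ if $t_i<q$, and with
$0$ if $t_i\ge q$. Then $F_0$ is constant. Set $F_{n+1}=F$.

In passing from $F_q$ to $F_{q+1}$, the $i$th argument is unchanged if
$t_i>q$. It moves by at most $L$ if $t_i=q$, and by at most
$CL\rho^{q-t_i}$ if $t_i<q$, by \eqref{eq:diam}. Since the $t_i$ are
distinct,
\[
\|F_{q+1}-F_q\|_\infty\le CL\Lip(\Gamma)\,\rho^{\max\{q-t_l,0\}}
\qquad(0\le q\le n).
\]
For $q<n$, apply Proposition~\ref{pro:mix} at level $q+1$ to this
difference. For $q=n$, use the trivial bound $2\|F_{n+1}-F_n\|_\infty$.
Summing over $q$,
\[
|\mu_{n,y}(F)-\mu_\infty(F)|
\le C\|\psi\|_\BV\,L\Lip(\Gamma)
\sum_{q=0}^n\kappa^{n-q}\rho^{\max\{q-t_l,0\}}.
\]
The last sum is at most
$C(1+n-t_l)\max\{\kappa,\rho\}^{n-t_l}\le Cr^{n-t_l}$. The statement about
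$\mu$ follows by integrating with \eqref{eq:dis}.
\end{proof}

\subsection{Completing the proof of Theorem A}
We separate the blocks one at a time. For $0\le i\le p$, put
\[
E_i=\int G(x_1,\dots,x_i,x,\dots,x)\,d\mu^{\otimes(i+1)}(x_1,\dots,x_i,x).
\]
We must bound $|E_0-E_p|$. Fix $1\le i\le p$ and $x_1,\dots,x_{i-1}$, and
let $n=n_{l_i+1}$. The blocks after the $i$th depend on $x$ only through
$T_\om^nx$. Therefore
\[
G(x_1,\dots,x_{i-1},x',x,\dots,x)=F^y(x'),\qquad y=T_\om^nx,
\]
where each $F^y$ is as in Proposition~\ref{pro:lip}, with last time
$n_{l_i}$ and $\Lip(\Gamma)\le\Lip(g)$. By \eqref{eq:dis},
\[
\int F^{T_\om^nx}(x)\,d\mu(x)-\iint F^{T_\om^nx}(x')\,d\mu(x')\,d\mu(x)
=\int\bigl(\mu_{n,y}(F^y)-\mu(F^y)\bigr)\,d\pi_n(y).
\]
Proposition~\ref{pro:lip} compares both terms of the last integrand with
$\mu_\infty(F^y)$. Integrating over $x_1,\dots,x_{i-1}$, we obtain
\[
|E_{i-1}-E_i|\le C\|\psi\|_\BV\,L\Lip(g)\,r^{\,n_{l_i+1}-n_{l_i}}.
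\]
Summing over $i$ proves Theorem~\ref{thm:A}.\qed

\section{Proof of Theorem B}\label{s:B}

In this section constants may also depend on $\|\psi_\om\|_\BV$, $L$, $c$
and $C_0$, but not on $N$. Expectations and covariances refer to
$\mu=\zeta_{\om,N}$.

\subsection{Linear growth of the variance}
Theorem~\ref{thm:A} gives $|\Cov(\bar f_i,\bar f_{i+k})|\le Cr^k$. By
Proposition~\ref{pro:lip} with $n=N$, replacing $\mu$ by $\mu_\infty$
changes this covariance by $O(r^{N-i-k})$. Also, for bounded $u$,
\[
\mu_\infty(u\circ T_\om^i)=\nu_{\sg^i\om}(u\,\tL_\om^i\psi)
=\eta_{\sg^i\om,\infty}(u)+O(\kappa^i\|u\|_\infty).
\]
Thus, with
$a_k(\om)=\eta_{\om,\infty}(\hat f_\om\cdot\hat f_{\sg^k\om}\circ T_\om^k)$,
\[
\Cov(\bar f_i,\bar f_{i+k})=a_k(\sg^i\om)+O(r^{N-i-k}+\kappa^i).
\]
By Birkhoff's theorem, $N^{-1}\sum_{i<N-k}\Cov(\bar f_i,\bar f_{i+k})$
converges $m$-a.e.\ to $\bar a_k=\int a_k\,dm$. In particular
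$\bar a_k=O(r^k)$, and dominated convergence in $k$ gives
\[
\sg_{\om,N}^2/N\longrightarrow\Sigma^2:=\bar a_0+2\sum_{k\ge1}\bar a_k.
\]

Positivity follows from a classical argument. The sums
$u_n=\sum_{k<n}\hat f\circ T^k$ satisfy
$\|u_n\|_{L^2(\eta_\infty)}^2=n\Sigma^2+O(1)$. If $\Sigma^2=0$, the averages
$v_n=n^{-1}(u_1+\dots+u_n)$ are bounded in $L^2(\eta_\infty)$, and
$v_n-v_n\circ T=\hat f-n^{-1}u_n\circ T\to\hat f$. A weak limit point $u$ of
$(v_n)$ then solves $\hat f=u-u\circ T$, contrary to the hypothesis.

\subsection{An estimate for Stein's method}
Assume that $\sg_{\om,N}\ge c\sqrt N$, so that
$|Y_j|\le b:=L/\sg_{\om,N}\le CN^{-1/2}$. For a variable represented as
$U=g((\bar f_j)_j)$, write $\|U\|_*=\|g\|_\infty+L\Lip(g)$. This quantity is
submultiplicative. If $U$ involves only indices with $|j-i|\le k$, and $V$
only indices with $|j-i|\ge k+d$, then
\begin{equation}\label{eq:cov}
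|\Cov(U,V)|\le C\|U\|_*\|V\|_*\,r^d.
\end{equation}
This is trivial for $d=0$. For $d\ge1$, apply Theorem~\ref{thm:A} to $UV$
with at most three blocks, and to $V$ with at most two.

The next lemma uses the punctured sums of Sunklodas' approach; see
\cite{LS}. The cutoff $R$ lets it serve for both $d_{\mathcal W}$ and
$d_{\mathcal K}$.

\begin{lem}\label{lem:stein}
Let $\varphi:\mathbb R\to\mathbb R$ have a Lipschitz derivative, let
$R\ge0$ be an integer, and put
$M=\mathbb E\Lip(\varphi'|_{[W-2Rb,\,W+2Rb]})$. Then
\[
|\mathbb E[W\varphi(W)-\varphi'(W)]|
\le CN^{-1/2}\bigl(R^2M+r^{R/3}\Lip(\varphi')\bigr).
\]
\end{lem}

\begin{proof}
For $0\le i<N$ and $k\ge0$, put
\[
W_{i,k}=\sum_{|j-i|\ge k}Y_j,\qquad Y_{i,k}=W_{i,k}-W_{i,k+1},\qquad
A_{i,k}=\int_0^1\varphi'(W_{i,k+1}+sY_{i,k})\,ds.
\]
Then $\varphi(W)-\varphi(0)=\sum_kY_{i,k}A_{i,k}$ and
$\sum_{i,k}\mathbb E[Y_iY_{i,k}]=1$. Moreover,
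$A_{i,k}=\varphi'(0)+\sum_{l\ge k}V_{i,k,l}$, where
$V_{i,k,k}=A_{i,k}-\varphi'(W_{i,k+1})$ and
$V_{i,k,l}=\varphi'(W_{i,l})-\varphi'(W_{i,l+1})$ for $l>k$. Since
$\mathbb EY_i=0$, the expectation in the statement equals
\[
\sum_i\sum_{k\le l}\Cov(Y_iY_{i,k},V_{i,k,l})
+\sum_i\sum_k\mathbb E[Y_iY_{i,k}]\,\mathbb E[A_{i,k}-\varphi'(W)].
\]
We have $\mathbb E|V_{i,k,l}|\le2bM$ for $l<R$, and
$\mathbb E|A_{i,k}-\varphi'(W)|\le(2k+1)bM$ for $k<R$. The corresponding
terms contribute at most $CNb^3R^2M$.

For the other terms, note that $V=V_{i,k,l}$ involves only indices with
$|j-i|\ge l$, and that $\|V\|_*\le Cb\Lip(\varphi')$. Apply \eqref{eq:cov}
to each side of
\[
\Cov(Y_iY_{i,k},V)=\Cov\bigl(Y_i,\,Y_{i,k}(V-\mathbb EV)\bigr),
\]
with $d=l-k$ and $d=k$ respectively. The better of the two bounds is at most
$Cb^3\Lip(\varphi')r^{l/2}$. Again by \eqref{eq:cov}, the $k$th term of the
second sum is at most $Cb^3\Lip(\varphi')(k+1)r^k$ in modulus. The lemma
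follows, since $\sum_{l\ge R}(l+1)r^{l/2}\le Cr^{R/3}$ and
$Nb^3\le CN^{-1/2}$.
\end{proof}

\subsection{Completing the proof of Theorem B}
For Lipschitz $h$, Stein's equation
$\varphi'(x)-x\varphi(x)=h(x)-\mathbb Eh(Z)$ has a solution with
$\Lip(\varphi')\le2\Lip(h)$. If $0\le h\le1$, this solution also satisfies
$\|\varphi\|_\infty,\|\varphi'\|_\infty\le2$ \cite[Lemma~2.4]{CGS}.
Lemma~\ref{lem:stein} with $R=0$ therefore gives the Wasserstein bound.

For $\delta=d_{\mathcal K}(W,Z)$ we use the usual smoothing argument for
bounded summands, as in \cite{Ri}. Take
$R=\lceil3\log(N+1)/\log(1/r)\rceil$ and $\ep=\Lambda R^2N^{-1/2}$, with a
constant $\Lambda\ge1$ large enough that $\ep\ge2Rb$. We show that
$\delta\le3\ep$ for large $\Lambda$, and may assume $\ep\le1$. Let $h$ equal
$1$ on $(-\infty,z]$, vanish on $[z+\ep,\infty)$ and be linear in between.
Differentiating Stein's equation gives $|\varphi''(x)|\le2+2|x|+|h'(x)|$
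almost everywhere, so
\[
M\le6+\ep^{-1}\mu(z-\ep\le W\le z+2\ep)\le9+2\delta/\ep.
\]
Also $r^{R/3}\Lip(\varphi')\le2/(N\ep)\le2$. By Lemma~\ref{lem:stein},
\[
\delta\le\ep+\sup_z|\mathbb Eh(W)-\mathbb Eh(Z)|
\le\ep+C_1(\ep+\delta)/\Lambda,
\]
with $C_1$ independent of $\Lambda$. Choosing $\Lambda\ge2C_1$ gives
$\delta\le3\ep$.

For the last bound we quote, as \cite{LNN26} does, the following case of
\cite[Theorem~2.11]{LNN25}. Suppose that $N$ centred variables are bounded
by $L$ and that their sum has variance $s^2>0$. Suppose also that they
satisfy the inequality of Theorem~\ref{thm:A} for $p=1$, with right-hand
side $C_*(\|g\|_\infty+\Lip(g))r^{n_{l_1+1}-n_{l_1}}$. Then
$d_{\mathcal S}(\mathscr W,\mathscr Z)\le C'Ns^{-3}$, where $C'$ is an
explicit function of $L$, $C_*$, $r$ and $C_0$. Theorem~\ref{thm:A} supplies
the hypothesis with $C_*$ independent of $N$, and $s\ge c\sqrt N$. This
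proves Theorem~\ref{thm:B}.\qed

\end{document}
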